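\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Stationary ARMA fields]{Stationary ARMA fields on lattices are linear in the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a linear difference equation on $\Z^d$, with constant coefficients and independent, identically distributed noise, has a strictly stationary solution. No moments are assumed. Up to an additive constant in the equation, a solution exists exactly when the transfer function is square integrable and the centered moving average that it defines converges. Every solution is this moving average plus a field independent of the noise. This extends a theorem of Brockwell and Lindner from $\Z$ to $\Z^d$. The proof tests the equation against auxiliary functions that vanish wherever the solution is large. As applications, we decide when the Poisson equation with independent sources has a stationary solution, and we show that the critical divisible sandpile fails to stabilize even when its variance is infinite.
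\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $d\geq1$, let $\T^d\coloneqq\{z\in\C^d:|z_1|=\dots=|z_d|=1\}$, and let $\one\coloneqq(1,\dots,1)$. A Laurent polynomial $P(z)=\sum_{k\in\Z^d}P_kz^k$, with scalar or matrix coefficients, acts on functions on $\Z^d$ by
\begin{equation*}
(Pf)(x)\coloneqq\sum_kP_kf(x-k)\,.
\end{equation*}
Fix an $a\times a$ Laurent polynomial $\Phi$ whose determinant is not identically zero, and an $a\times b$ Laurent polynomial $\Theta$. The \textbf{noise} is a family $Z=(Z(x))_{x\in\Z^d}$ of independent, identically distributed (i.i.d.) random vectors in $\C^b$ whose law is not carried by a proper affine subspace. The \textbf{autoregressive moving average (ARMA) equation} with intercept $c\in\C^a$ is
\begin{equation}\label{e.arma}
\Phi Y=\Theta Z+c\,.
\end{equation}
A random field is \textbf{stationary} if its law is invariant under the translations of $\Z^d$. A \textbf{stationary solution} is a random field $Y\colon\Z^d\to\C^a$ such that $(Y,Z)$ is stationary and~\eqref{e.arma} holds almost surely.\footnote{For the question of existence, it is the same to ask that $Y$ alone be stationary, or only that the family $(Y(x))_{x\in\Z^d}$ be tight: average the law of $(Y,Z)$ over the translations in a large box and take a weak limit.}

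Equations of this form have been basic models of spatial statistics since the work of Whittle~\cite{Whittle}. If the noise and the solution have finite variance, then spectral theory decides whether a solution exists \cite{Rosenblatt}. Without moment assumptions, the question was answered for $d=1$ by Brockwell and Lindner~\cite{BL}, and for systems with $d=1$ by Brockwell, Lindner and Vollenbr\"oker~\cite{BLV}. For $d\geq2$, Drapatz~\cite{Drapatz} gave conditions for the existence of solutions that are assumed to be linear or causal functions of the noise. To our knowledge, it has remained open whether other stationary solutions can exist when the linear one diverges.

\subsection{Main results}\label{s.results}

We show that they cannot. The \textbf{transfer function} $\psi\coloneqq\Phi^{-1}\Theta$ is defined almost everywhere on $\T^d$. When it is square integrable, we write $\psi=\sum_k\psi_kz^k$ for its Fourier series. Our criterion is
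\begin{equation}\label{e.criterion}
\psi\in L^2(\T^d)\qquad\text{and}\qquad\sum_{k\in\Z^d}\E\min\bigl\{1,|\psi_kZ(0)|^2\bigr\}<\infty\,.
\end{equation}
If~\eqref{e.criterion} holds, then Kolmogorov's three-series theorem shows that the moving average
\begin{equation}\label{e.L}
L(x)\coloneqq\sum_{k\in\Z^d}\bigl(\psi_kZ(x-k)-\mu_k\bigr)\,,\qquad\text{where }\mu_k\coloneqq\E\bigl[\psi_kZ(0)\,\ind\{|\psi_kZ(0)|\leq1\}\bigr]\,,
\end{equation}
converges almost surely along a fixed enumeration of $\Z^d$.

\begin{theorem}\label{t.main}
Equation~\eqref{e.arma} has a stationary solution for some $c\in\C^a$ if and only if~\eqref{e.criterion} holds. In that case, $L$ is a stationary solution for some intercept $c_0$, and every stationary solution, for every intercept $c$, has the form $Y=L+W$, where $W$ is independent of $Z$ and $\Phi W=c-c_0$.
\end{theorem}

If $\Phi(\one)$ is invertible, then adding a constant to $Y$ changes $c$ at will, so~\eqref{e.criterion} is the criterion for every $c$. If the noise is symmetric, then $c_0=0$, so~\eqref{e.criterion} is the criterion for $c=0$. We return to the intercept in Section~\ref{s.roots-results}.

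Theorem~\ref{t.main} follows from two statements. The first says that heavy tails do not help a solution to absorb a singularity of the transfer function.

\begin{theorem}\label{t.L2}
If~\eqref{e.arma} has a solution $Y$ such that the family $(Y(x))_{x\in\Z^d}$ is tight, then $\psi\in L^2(\T^d)$.
\end{theorem}

The second says that a stationary field depends on the noise only through the right side of its equation.

\begin{theorem}\label{t.indep}
Let $\chi\colon\C^b\to\C^b$ be a Borel function, and let $\cF$ be the $\sigma$-field generated by the variables $\chi(Z(x))$, $x\in\Z^d$. Let $X\colon\Z^d\to\C^a$ be a random field such that $(X,Z)$ is stationary and $\Phi X$ is $\cF$-measurable. Then $X$ and $Z$ are conditionally independent given $\cF$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}, assuming Theorems~\ref{t.L2} and~\ref{t.indep}]
Suppose that~\eqref{e.criterion} holds. Adding a finitely supported function $h$ to $Z$ adds $\psi*h$ to $L$. Since $\Phi\psi=\Theta$, this does not change $\Phi L-\Theta Z$. By the zero--one law and stationarity, $\Phi L-\Theta Z$ is a deterministic constant $c_0$. If $Y$ is any stationary solution, then $W\coloneqq Y-L$ satisfies $\Phi W=c-c_0$, and Theorem~\ref{t.indep} with $\chi=0$ shows that $W$ is independent of $Z$.

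Conversely, let $Y$ be a stationary solution. By Theorem~\ref{t.L2}, $\psi\in L^2(\T^d)$. We claim that, for every finite $\Lambda\subset\Z^d$,
\begin{equation}\label{e.split}
S_\Lambda\coloneqq\sum_{k\in\Lambda}\psi_kZ(-k)\qquad\text{is independent of}\qquad Y(0)-S_\Lambda\,.
\end{equation}
For large $M$, let $\chi(v)\coloneqq v\,\ind\{|v|>M\}$, let $\mu$ be the mean of $Z(0)$ given $|Z(0)|\leq M$, and let $\xi(x)\coloneqq(Z(x)-\mu)\ind\{|Z(x)|\leq M\}$. The field $\xi$ is i.i.d., bounded and centered, so $\psi*\xi$ converges in mean square. The field $X\coloneqq Y-\psi*\xi$ satisfies $\Phi X=\Theta(Z-\xi)+c$, which is $\cF$-measurable. By Theorem~\ref{t.indep}, the three objects $X$, $(Z(-k))_{k\notin\Lambda}$ and $(Z(-k))_{k\in\Lambda}$ are conditionally independent given $\cF$. Let $\Omega_M\in\cF$ be the event that $|Z(-k)|\leq M$ for all $k\in\Lambda$. On $\Omega_M$, the conditional law of the third object is deterministic, and
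\begin{equation*}
Y(0)-S_\Lambda=X(0)+\sum_{k\notin\Lambda}\psi_k\xi(-k)-\sum_{k\in\Lambda}\psi_k\mu
\end{equation*}
is a function of the first two. So~\eqref{e.split} holds under $\PP(\,\cdot\mid\Omega_M)$, and letting $M\to\infty$ proves the claim.

Let $(Y',Z')$ be an independent copy of $(Y,Z)$. By~\eqref{e.split}, $Y(0)-Y'(0)$ is the sum of $S_\Lambda-S_\Lambda'$ and an independent symmetric vector. Hence $\PP(|S_\Lambda-S'_\Lambda|>t)\leq2\PP(|Y(0)-Y'(0)|>t)$ for all $t$ and $\Lambda$. If a series of independent symmetric real variables $\eta_k$ has tight partial sums, then $\sum_k\E\min\{1,\eta_k^2\}<\infty$ \cite[Theorem~4.17]{Kallenberg}. Applying this to each real coordinate gives
\begin{equation*}
\sum_k\E\min\bigl\{1,|\psi_k(Z(0)-Z'(0))|^2\bigr\}<\infty\,.
\end{equation*}
Finally, on the event $|Z'(0)|\leq M$, which is independent of $Z(0)$,
\begin{equation*}
\min\bigl\{1,|\psi_kZ(0)|^2\bigr\}\leq2\min\bigl\{1,|\psi_k(Z(0)-Z'(0))|^2\bigr\}+2M^2|\psi_k|^2\,.
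\end{equation*}
Taking expectations and summing over $k$ gives~\eqref{e.criterion}.
\end{proof}

For example, consider Whittle's model $Y(x)=\alpha\sum_{|y-x|=1}Y(y)+Z(x)$ with real $\alpha\neq0$. If $2d|\alpha|>1$, then $\Phi$ changes sign on $\T^d$, so $\psi\notin L^2$ and no noise admits a stationary solution. If $2d|\alpha|<1$, then $|\alpha|^{|k|_1}\leq|\psi_k|\leq C(2d|\alpha|)^{|k|_1}$, so a stationary solution exists if and only if $\E(\log^+|Z(0)|)^d<\infty$.

The closest earlier results are those of~\cite{BL} and~\cite{Drapatz}. For $d=1$ and a scalar equation, \eqref{e.criterion} is the condition of~\cite{BL}: either $\psi$ is a Laurent polynomial, or $\psi$ has no pole on the unit circle and $\E\log^+|Z(0)|<\infty$. In one dimension, a long sum of noise terms can be expressed through a bounded number of values of $Y$, and a bounded number of tight variables is tight. For $d\geq2$, such identities in general involve an unbounded number of values of $Y$, so tightness gives no direct control. Drapatz showed that a solution that is an absolutely convergent moving average exists if and only if $\psi\in L^2$ and the moving average with coefficients $\psi_k$ converges absolutely. Theorem~\ref{t.main} makes no assumption on the form of the solution.

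Heavy tails do create unexpected solutions in nearby problems. Tsirelson~\cite{Tsirelson} found a stationary vector field on $\Z^2$ with divergence identically $1$; his equation has more unknowns than constraints. In the continuum there are nonconstant stationary entire functions~\cite{Weiss}, and the Laplacian has a translation-equivariant Borel right inverse on aperiodic functions~\cite{SSW}.

\subsection{Finitely many unit roots}\label{s.roots-results}

A \textbf{unit root} of $\Phi$ is a zero of $\det\Phi$ on $\T^d$. When there are finitely many, we also determine the field $W$ and the admissible intercepts.

\begin{theorem}\label{t.roots}
Suppose that the set $U$ of unit roots of $\Phi$ is finite, and let $W$ be a stationary field with $\Phi W=c$. Then almost surely
\begin{equation*}
W(x)=\sum_{\zeta\in U\cup\{\one\}}A_\zeta\,\zeta^{-x}
\end{equation*}
for random vectors $A_\zeta$ with $\Phi(\one)A_\one=c$ and $\Phi(\zeta)A_\zeta=0$ for $\zeta\neq\one$. Consequently, \eqref{e.arma} has a stationary solution if and only if~\eqref{e.criterion} holds and $c-c_0$ lies in the range of $\Phi(\one)$.
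\end{theorem}

For the Laplacian and $c=0$, the first assertion is the theorem of Bou-Rabee~\cite{BR} that stationary harmonic functions on $\Z^d$ are constant; for $d=2$ that theorem follows from~\cite{BLMS}. The case of a scalar equation with $c=0$ and $U\subseteq\{\one\}$ is stated in~\cite[Section~1.6]{BR}.

In the plane, Theorem~\ref{t.roots} settles the classical scalar equation for every $\Phi$. For $a=b=1$, write $\Phi=D\Phi_1$ and $\Theta=D\Theta_1$ with $\Phi_1$ and $\Theta_1$ coprime.

\begin{corollary}\label{c.plane}
Let $a=b=1$. Suppose that $d\leq2$, or that $\Phi_1(\one)\neq0$, or that $\Phi_1$ has finitely many unit roots. Then $\Phi Y=\Theta Z$ has a stationary solution if and only if~\eqref{e.criterion} holds and either $\Phi(\one)\neq0$ or $c_0=0$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c.plane}, assuming Theorems~\ref{t.main} and~\ref{t.roots}]
By Theorem~\ref{t.main}, we only need to show that $c_0=0$ when $\Phi(\one)=0$ and a stationary solution $Y$ exists. The reduced equation has the same transfer function, so $\Phi_1L=\Theta_1Z+c_1$ for a constant $c_1$, and $c_0=D(\one)c_1$. We may therefore assume that $D(\one)\neq0$ and $\Phi_1(\one)=0$.

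Then $\Phi_1$ has finitely many unit roots. This needs an argument only for $d=2$, where an infinite zero set, being real algebraic, contains a smooth arc. Since $\Phi_1$ and $\Theta_1$ have finitely many common zeros, $|\psi|$ would be at least a constant times the inverse distance to the arc near one of its points, which contradicts $\psi\in L^2(\T^2)$. Now Theorem~\ref{t.roots}, applied to $\Phi_1\bigl(D(Y-L)\bigr)=-c_0$, gives $c_0=0$.
\end{proof}

We do not determine all admissible intercepts when $\one$ is one of infinitely many unit roots. For the scalar equation $\Phi Y=\Theta Z$, this leaves exactly one case undecided: $d\geq3$, the point $\one$ is one of infinitely many unit roots of $\Phi_1$, and~\eqref{e.criterion} holds with $c_0\neq0$.

\subsection{The Poisson equation and the divisible sandpile}\label{s.poisson-results}

Let $\Delta f(x)\coloneqq\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$.

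\begin{corollary}\label{c.poisson}
Let $Z$ be real, i.i.d.\ and not almost surely constant. The equation $-\Delta Y=Z$ has a stationary solution if and only if
\begin{equation*}
d\geq5\,,\qquad\E|Z(0)|^{d/(d-2)}<\infty\qquad\text{and}\qquad\E Z(0)=0\,.
\end{equation*}
If $d\leq2$, it has no solution whose gradient is stationary.
\end{corollary}

The last assertion is a zero-temperature Gaussian counterpart, without integrability assumptions, of the theorem of van Enter and K\"ulske~\cite{vEK} on gradient Gibbs measures in a random field.

A configuration $s\colon\Z^d\to\R$ of the divisible sandpile \textbf{stabilizes} if $s+\Delta u\leq1$ for some $u\colon\Z^d\to[0,\infty)$. Levine, Murugan, Peres and Ugurcan~\cite{LMPU} proved that an i.i.d.\ configuration with mean one and finite positive variance does not stabilize, and Cipriani, Hazra and Ruszel~\cite{CHR} treated a class of heavy-tailed laws. On $\Z^d$, the mean alone suffices.

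\begin{corollary}\label{c.sandpile}
Let $s$ be i.i.d., integrable and not almost surely constant, with $\E s(0)=1$. Then almost surely $s$ does not stabilize.
\end{corollary}

\subsection{Outline of the proof}\label{s.outline}

Our starting point is the main idea of~\cite{BR}. A tight field is large at only a small fraction of the sites of a box. A linear space of auxiliary functions whose dimension exceeds the number of these sites contains functions that vanish at all of them, and testing the equation against such a function hides the large values, however large they are. In~\cite{BR}, the auxiliary functions are polynomials, and the Remez inequality shows that they do not hide everything else.

For Theorem~\ref{t.L2}, the auxiliary functions are linear relations implied by the equation. The homogeneous equation has only $O(N^{d-1})$ independent solutions on a box of side $N$. So, even on a very sparse sublattice, almost all linear combinations of the values of $Y$ are explicit linear combinations of the noise. Among these, we keep the ones that avoid the large values of $Y$. They are controlled, and they form a space of large dimension, so the corresponding combinations of the noise cannot all have large variance. Concentration of measure, which takes the place of the Remez inequality, makes this true for every possible position of the large values at once. As the sublattice becomes sparser, one of the relations converges to a square-integrable transfer function. This is done in Section~\ref{s.L2}.

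In Section~\ref{s.indep}, the same count shows that, once its large values are erased, $X$ is close to one of very few patterns. None of them correlates with the noise, which proves Theorem~\ref{t.indep}. In Section~\ref{s.roots}, we prove Theorem~\ref{t.roots} with the auxiliary polynomial of~\cite{BR}, replacing the count of sign changes in that paper by a bound on the variation of rational functions. Section~\ref{s.poisson} contains the proofs of Corollaries~\ref{c.poisson} and~\ref{c.sandpile}.

Two further ingredients are borrowed. The concentration of the distance from a random vector to a subspace, and the union bound over small supports, are familiar from random matrix theory \cite{TaoVu,RV}. Theorem~\ref{t.indep} is a relative form of the disjointness of zero-entropy and independent processes \cite{Furstenberg}, and what we have to show there is that a solution has zero entropy even if it has no moments.

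\subsection{Notation and conventions}\label{s.notation}

\begin{itemize}
\item We write $Q_N\coloneqq[-N,N]^d\cap\Z^d$, and $|A|$ for the cardinality of a finite set $A$. Functions on a subset of $\Z^d$ are extended by zero, and $\|\cdot\|$ is the $\ell^2$ norm.
\item The pairing $\langle f,g\rangle\coloneqq\sum_xf(x)\cdot g(x)$ is bilinear. For a Laurent polynomial $P$, we set $\check P(z)\coloneqq P(z_1^{-1},\dots,z_d^{-1})$.
\item We set $\omega(\varepsilon)\coloneqq\varepsilon\log(e/\varepsilon)$. For $\varepsilon\leq1$, a set with $m$ elements has at most $e^{\omega(\varepsilon)m}$ subsets with at most $\varepsilon m$ elements.
\item A function of a field is \textbf{local} if it depends on finitely many sites.
\item The letter $C$ denotes finite constants, not always the same, that may depend on $d$ and $\Phi$.
\end{itemize}

\subsection*{Use of artificial intelligence}

The arguments and the text of this paper were produced by an AI model. They have not been checked in a proof assistant.

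\section{Proof of Theorem~\ref{t.L2}}\label{s.L2}

We begin with the dimension count on which both Theorem~\ref{t.L2} and Theorem~\ref{t.indep} rest.

\begin{lemma}\label{l.dimension}
Let $\phi$ be a nonzero scalar Laurent polynomial with exponents in $Q_\ell$, and let $N\geq\ell$. The functions $\check\phi g$ with $g\in\C^{Q_{N-\ell}}$ form a subspace of $\C^{Q_N}$ of codimension at most $C(d,\ell)N^{d-1}$. The restrictions to $Q_N$ of the solutions of $\phi u=0$ form a space of dimension at most $C(d,\ell)N^{d-1}$.
\end{lemma}

\begin{proof}
The ring of Laurent polynomials has no zero divisors, so $g\mapsto\check\phi g$ is injective, and the codimension is $|Q_N|-|Q_{N-\ell}|$. If $\phi u=0$, then $\langle\check\phi g,u\rangle=\langle g,\phi u\rangle=0$, so the restriction of $u$ annihilates this subspace.
\end{proof}

We also use Talagrand's inequality in the following form, which is the standard consequence of his convex distance inequality.

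\begin{lemma}[{\cite[Section~4.1]{Talagrand}}]\label{l.talagrand}
Let $H$ be a convex function of finitely many independent random vectors of norm at most $M$, and suppose that $H$ is $1$-Lipschitz for the Euclidean norm. If $h$ is a median of $H$, then $\PP(|H-h|\geq t)\leq4e^{-t^2/(16M^2)}$ for all $t>0$.
\end{lemma}

Let $Y$ be as in Theorem~\ref{t.L2}. Multiplying~\eqref{e.arma} by the adjugate of $\Phi$ and looking at one coordinate at a time, we may assume that $Y$ is scalar and that $\phi Y=\theta Z+c$, where $\phi\coloneqq\det\Phi$ and $\theta$ is a row vector. We must show that $\psi=\theta/\phi$ is square integrable.

\step1 We reduce to the case where $c=0$, the noise is centered, and there are $M,\sigma>0$ such that
\begin{equation}\label{e.bounded}
|Z(0)|\leq M\qquad\text{and}\qquad\E|v\cdot Z(0)|^2\geq\sigma^2|v|^2\quad\text{for all }v\in\C^b\,.
\end{equation}
The spaces of vectors $v$ for which $v\cdot Z(0)$ is almost surely constant on $\{|Z(0)|\leq M\}$ decrease to $\{0\}$ as $M$ grows. So the law of $Z(0)$ given $|Z(0)|\leq M/2$ has positive definite covariance for some $M$. Let $(Y',Z')$ be a copy of $(Y,Z)$ that is conditionally independent of it given the field $Z\,\ind\{|Z|>M/2\}$. Then $Z-Z'$ is i.i.d., centered and satisfies~\eqref{e.bounded}. The field $Y-Y'$ is tight and $\phi(Y-Y')=\theta(Z-Z')$. We replace $(Y,Z)$ by $(Y-Y',Z-Z')$.

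\step2 We prove that the noise is unlikely to be nearly orthogonal to a subspace of large dimension. Let $\kappa\coloneqq(\sigma/(48M))^2$, let $m$ be large depending on $\sigma$ and $M$, and let $E$ be a space of finitely supported functions $\Z^d\to\C^b$ with $m/8\leq\dim E<\infty$. We claim that
\begin{equation}\label{e.smallball}
\PP\bigl(H_E\leq\tfrac14\sigma\sqrt m\bigr)\leq4e^{-\kappa m}\,,\qquad\text{where }H_E\coloneqq\sup_{w\in E,\ \|w\|=1}|\langle w,Z\rangle|\,.
\end{equation}
If $(w_i)$ is an orthonormal basis of $E$, then $H_E^2=\sum_i|\langle w_i,Z\rangle|^2$, so $\E H_E^2\geq\sigma^2m/8$ by~\eqref{e.bounded}. Lemma~\ref{l.talagrand} applies to $H_E$ and gives $\E(H_E-h)^2\leq64M^2$ for a median $h$. Hence $h\geq\sigma\sqrt{m/8}-8M\geq\frac13\sigma\sqrt m$, and Lemma~\ref{l.talagrand} with $t=\frac1{12}\sigma\sqrt m$ gives~\eqref{e.smallball}.

We now fix $\varepsilon\in(0,\frac18)$ with $\omega(\varepsilon)\leq\kappa/2$, then $K>0$ with $\PP(|Y(x)|>K)\leq\varepsilon/2$ for every $x$, and we set $A\coloneqq4K/\sigma$. Let $n\geq1$ be an integer, let $N$ be large depending on $n$, and let
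\begin{equation*}
O\coloneqq n\Z^d\cap Q_N\qquad\text{and}\qquad m\coloneqq|O|\geq(N/n)^d\,.
\end{equation*}
The constants $\varepsilon$, $K$ and $A$ do not depend on $n$ or $N$. Let $V$ be the space of functions $f\in\C^O$ of the form $f=\check\phi g$ with $g$ finitely supported. By Lemma~\ref{l.dimension}, $\dim V\geq m-CN^{d-1}\geq3m/4$. For $f=\check\phi g\in V$, set $Tf\coloneqq\check\theta g$, a finitely supported function with values in $\C^b$. The map $T$ is linear, and the equation $\phi Y=\theta Z$ gives
\begin{equation}\label{e.relation}
\langle f,Y\rangle=\langle Tf,Z\rangle\qquad\text{and}\qquad\check\phi\,Tf=\check\theta f\qquad\text{for every }f\in V\,.
\end{equation}

\step3 We prove that $T$ has fewer than $m/4$ singular values larger than $A$. Otherwise, there is a subspace $V_1\subseteq V$ with $\dim V_1\geq m/4$ on which $\|Tf\|\geq A\|f\|$. For $B\subset O$ with $|B|\leq\varepsilon m$, let
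\begin{equation*}
E(B)\coloneqq\{Tf:f\in V_1\text{ and }f=0\text{ on }B\}\,.
\end{equation*}
Since $T$ is injective on $V_1$, we have $\dim E(B)\geq m/4-\varepsilon m\geq m/8$. By Markov's inequality, with probability at least $\frac12$, the random set $B_Y\coloneqq\{x\in O:|Y(x)|>K\}$ has at most $\varepsilon m$ elements. If $f\in V_1$ vanishes on $B_Y$, then~\eqref{e.relation} gives
\begin{equation*}
|\langle Tf,Z\rangle|=|\langle f,Y\rangle|\leq K\sqrt m\,\|f\|\leq\tfrac14\sigma\sqrt m\,\|Tf\|\,.
\end{equation*}
So, with probability at least $\frac12$, one of at most $e^{\omega(\varepsilon)m}$ deterministic spaces $E(B)$ satisfies $H_{E(B)}\leq\frac14\sigma\sqrt m$. By~\eqref{e.smallball}, this has probability at most $4e^{-\kappa m/2}$, a contradiction for large $N$.

\step4 We let $n$ tend to infinity. By Step~3, there is a subspace $V_0\subseteq V$ with $\dim V_0\geq m/2$ on which $\|Tf\|\leq A\|f\|$. The orthogonal projection $\Pi$ of $\C^O$ onto $V_0$ has trace at least $m/2$, so $(\Pi\delta_x)(x)\geq\frac12$ for some $x\in O$. Let $f_n$ and $w_n$ be the translates of $\Pi\delta_x$ and $T\Pi\delta_x$ that move $x$ to the origin. Then $f_n$ is supported in $n\Z^d$, and
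\begin{equation*}
\tfrac12\leq f_n(0)\leq1\,,\qquad\|w_n\|\leq A\qquad\text{and}\qquad\check\phi w_n=\check\theta f_n\,.
\end{equation*}
Along a subsequence, $f_n\to\alpha\delta_0$ and $w_n\to w$ pointwise, where $\alpha\geq\frac12$ and $\|w\|\leq A$. Thus $\check\phi w=\alpha\check\theta\delta_0$. Since $\phi\neq0$ almost everywhere on $\T^d$, this says that $\check\theta/\check\phi$ is the function in $L^2(\T^d)$ with Fourier coefficients $w/\alpha$. Hence $\psi\in L^2(\T^d)$.\qed

\section{Proof of Theorem~\ref{t.indep}}\label{s.indep}

It suffices to show that
\begin{equation}\label{e.uncorrelated}
\E[f(X)g(Z)]=0
\end{equation}
whenever $f$ is real, bounded, local and Lipschitz, and $g$ is real, bounded and local with $\E[g(Z)\mid\cF]=0$. Indeed, we may take $g=(g_1-\E[g_1\mid\cF])g_2$, where $g_1$ and $g_2$ are bounded local functions of $Z$ and of $\chi(Z)$; this $g$ is local because the noise is independent. The monotone class theorem then gives conditional independence.

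We may assume that $|f|,|g|\leq1$, that both depend only on the sites of $Q_r$, and that $f$ is $1$-Lipschitz for the $\ell^2$ norm. In this section, $C$ may also depend on $r$. Write $f_x(u)\coloneqq f(u(x+\cdot))$ and $g_x\coloneqq g(Z(x+\cdot))$, and let $Q\coloneqq Q_{N+r}$. By stationarity,
\begin{equation}\label{e.average}
\E[f(X)g(Z)]=\frac1{|Q_N|}\,\E\sum_{x\in Q_N}f_x(X)g_x\,.
\end{equation}
Fix $\varepsilon\in(0,\frac12)$, choose $K\geq1$ with $\PP(|X(0)|>K)\leq\varepsilon^2$, and let $N$ be large. With probability at least $1-\varepsilon$, the set $B_X\coloneqq\{x\in Q:|X(x)|>K\}$ has at most $\varepsilon|Q|$ elements.

\step1 We prove that, conditionally on $\cF$, there is a deterministic family $\mathcal N$ of at most $e^{2\omega(\varepsilon)|Q|}$ functions on $Q$ with the following property: if $|B_X|\leq\varepsilon|Q|$, then
\begin{equation}\label{e.net}
\sum_{x\in Q_N}|f_x(X)-f_x(u)|\leq C\varepsilon|Q|\qquad\text{for some }u\in\mathcal N\,.
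\end{equation}
The field $(\det\Phi)X=(\adj\Phi)\Phi X$ is determined by $\cF$. By Lemma~\ref{l.dimension}, the restriction of $X$ to $Q$ lies in an affine space $\mathcal H$, determined by $\cF$, of dimension at most $CN^{d-1}$. Let $B\subset Q$ have at most $\varepsilon|Q|$ elements. Consider the restrictions to $Q\setminus B$ of those elements of $\mathcal H$ that are bounded by $K$ on $Q\setminus B$. They form a set of diameter at most $2K|Q|^{1/2}$ in an affine space of dimension at most $CN^{d-1}$. This set has a $1$-net, for the $\ell^2$ norm, with at most
\begin{equation*}
\bigl(CK|Q|^{1/2}\bigr)^{CN^{d-1}}\leq e^{\omega(\varepsilon)|Q|}
\end{equation*}
elements. Let $\mathcal N$ be the union of these nets over all $B$.

If $|B_X|\leq\varepsilon|Q|$, then some $u\in\mathcal N$ is within distance $1$ of $X$ in $\ell^2(Q\setminus B_X)$. The sites $x$ for which $x+Q_r$ meets $B_X$ contribute at most $2|Q_r||B_X|$ to the sum in~\eqref{e.net}. By the Lipschitz bound and the Cauchy--Schwarz inequality, the other sites contribute at most $(|Q_r||Q_N|)^{1/2}$. This proves~\eqref{e.net}.

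\step2 We prove~\eqref{e.uncorrelated}. Conditionally on $\cF$, the variables $Z(y)$ are independent. For fixed $u$, the sum $\Sigma(u)\coloneqq\sum_{x\in Q_N}f_x(u)g_x$ has conditional mean zero, depends on $(Z(y))_{y\in Q}$, and changes by at most $2|Q_r|$ when one of these variables is changed. By the bounded differences inequality \cite[Theorem~6.2]{BLM}, it is conditionally sub-Gaussian with variance factor $C|Q|$. Therefore
\begin{equation*}
\E\Bigl[\max_{u\in\mathcal N}|\Sigma(u)|\Bigm|\cF\Bigr]\leq C\bigl(|Q|\log(2|\mathcal N|)\bigr)^{1/2}\leq C\omega(\varepsilon)^{1/2}|Q|\,.
\end{equation*}
We insert this and~\eqref{e.net} into~\eqref{e.average}, and bound the sum by $|Q_N|$ on the event $|B_X|>\varepsilon|Q|$. The result is $|\E[f(X)g(Z)]|\leq C(\varepsilon+\omega(\varepsilon)^{1/2})$, and $\varepsilon$ is arbitrary.\qed

\section{Finitely many unit roots}\label{s.roots}

In this section, we prove Theorem~\ref{t.roots}. Let $\phi\coloneqq\det\Phi$, and fix a coordinate direction $e_j$. Let $S\subset\T^1$ consist of $1$ and the $j$th coordinates of the points of $U$, let $\nu\coloneqq|S|$, and let
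\begin{equation*}
R\coloneqq\prod_{\lambda\in S}(z_j-\lambda)=\sum_{i=0}^\nu R_iz_j^i\,.
\end{equation*}
The main step, Lemma~\ref{l.line}, shows that $R$ annihilates every stationary solution of $\phi w=0$. It uses the following discrete Remez inequality and two elementary lemmas.

\begin{lemma}[{\cite[Lemma~3.1]{BR}}]\label{l.remez}
Let $0<\delta\leq1$, let $A\subset Q_N$ satisfy $|A|\geq\delta|Q_N|$, and let $F$ be a real polynomial of degree at most $n$ in each variable, where $n\leq2^{-d-1}\delta N$. Then
\begin{equation*}
\max_{[-3N,3N]^d}|F|\leq\bigl(C(d)/\delta\bigr)^{dn}\max_A|F|\,.
\end{equation*}
\end{lemma}

The next lemma plays the role that large-scale analyticity plays in~\cite{BR}.

\begin{lemma}\label{l.division}
For every $\eta>0$ there is an integer $J'\geq1$ such that, for all large $m$, every $u\colon\Z^d\to\C$ with $\phi^mu=0$ satisfies $|R^mu(x)|\leq\eta^m\max_{x+Q_{J'm}}|u|$ for all $x$.
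\end{lemma}

\begin{proof}
Let $q$ be the Laurent polynomial that equals $|\phi|^2/\max_{\T^d}|\phi|^2$ on $\T^d$. It is divisible by $\phi$. Since $R$ vanishes on $U$, there is $q_0\in(0,1)$ such that $|R|\leq\eta/2$ on $\T^d\cap\{q\leq q_0\}$. For an integer $I\geq1$, consider the Bernstein polynomial
\begin{equation*}
\beta\coloneqq\sum_{i<m}\binom{Im}iq^i(1-q)^{Im-i}\,.
\end{equation*}
As $1-\beta$ is divisible by $q^m$, we have $R^mu=R^m\beta u$. On $\T^d$, we have $|R|\leq2^\nu$ and $0\leq\beta\leq1$, and Chernoff's bound gives $\beta\leq2^m(1-q_0/2)^{Im}$ where $q>q_0$. So, if $I$ is large enough, then $|R^m\beta|\leq(\eta/2)^m$ on $\T^d$. The exponents of $R^m\beta$ lie in $Q_{J'm}$ for some $J'$ independent of $m$. By Parseval's identity, the moduli of its coefficients add up to at most $|Q_{J'm}|^{1/2}(\eta/2)^m\leq\eta^m$.
\end{proof}

\begin{lemma}\label{l.compact}
For all $K,\delta>0$ there is $\tau>0$ with the following property. For $0\leq i\leq\nu$, let $f_i\in\C\setminus\{0\}$ and $p_i\in\C^S$, let $\Pi_i$ be the orthogonal projection onto the line spanned by $(f_i,p_i)$, and let $y_i\coloneqq f_i^{-1}\sum_{\lambda\in S}p_{i,\lambda}\lambda^i$. If $|y_i|\leq K$ and $\|\Pi_i-\Pi_0\|\leq\tau$ for all $i$, then $|\sum_iR_iy_i|\leq\delta$.
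\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\tau\to0$. After multiplying each $(f_i,p_i)$ by a scalar and passing to a subsequence, we may assume that these vectors all converge to the same unit vector $(f,p)$. If $f=0$, then $|y_i|\leq K$ gives $\sum_\lambda p_\lambda\lambda^i=0$ for $0\leq i\leq\nu$, so $p=0$ by Vandermonde's determinant, which is impossible. Hence $f\neq0$, and $\sum_iR_iy_i$ tends to $f^{-1}\sum_\lambda p_\lambda R(\lambda)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l.line}
If $w\colon\Z^d\to\C$ is stationary and $\phi w=0$, then $Rw=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. We show that $\PP(|Rw(0)|>2\delta)\leq C\delta$. Choose $K$ with $\PP(|w(0)|>K)\leq\delta$, and let $\tau$ be given by Lemma~\ref{l.compact} for $K+1$ and $\delta$. Choose an integer $J\geq1/(\tau\delta)$, let $\eta\coloneqq2^{-J-\nu-2}$, and let $J'$ be given by Lemma~\ref{l.division}. Let $m$ be large, and set $N\coloneqq JJ'm$ and $n\coloneqq\lfloor\gamma m\rfloor$. Here $\gamma=\gamma(d,\delta)>0$ is so small that $dn+1\leq m$, $n\leq2^{-d-1}\delta N$ and $(C(d)/\delta)^{dn}<2^m$, with $C(d)$ as in Lemma~\ref{l.remez}.

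\step1 We remove the large values of $w$, following~\cite[Section~3]{BR}. The ratio $(n+1)^d/|Q_{3N}|$ is bounded below independently of $m$. So there is $K'$, independent of $m$, such that with probability at least $1-\delta$ fewer than $(n+1)^d$ sites of $Q_{3N}$ have $|w|>K'$. We work on this event. There is a real polynomial $F$, of degree at most $n$ in each variable, that vanishes at these sites and satisfies $\max_{[-3N,3N]^d}|F|=1$. By Lemma~\ref{l.remez},
\begin{equation}\label{e.few}
\bigl|\{x\in Q_N:|F(x)|\leq2^{-m}\}\bigr|<\delta|Q_N|\,.
\end{equation}
Let $u\coloneqq Fw$, so that $|u|\leq K'$ on $Q_{3N}$. The function $\phi u$ is a sum of translates of $w$ multiplied by polynomials of lower total degree than $F$. By induction, $\phi^{dn+1}u=0$, and Lemma~\ref{l.division} gives $|R^mu|\leq\eta^mK'$ on $Q_N$.

\step2 We approximate $w$ on segments. Apart from one face, $Q_N$ is a disjoint union of segments of $Jm$ sites in the direction $e_j$. Parametrize one of them by $t=0,\dots,Jm-1$. Let $v\colon\Z\to\C$ be the solution of $R^mv=0$ that agrees with $u$ for $-\nu m\leq t\leq-1$. Then
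\begin{equation*}
v(t)=\sum_{\lambda\in S}p_\lambda(t)\lambda^{-t}
\end{equation*}
for polynomials $p_\lambda$ of degree less than $m$. For $t\geq0$, the difference $u-v$ is the convolution of $(R^mu)\ind\{t\geq0\}$ with the Taylor coefficients of $R^{-m}$. These are bounded in modulus by the coefficients of $(1-z)^{-\nu m}$, the first $Jm$ of which add up to at most $2^{(J+\nu)m}$. Hence $|u-v|\leq4^{-m}K'$ on the segment, and
\begin{equation}\label{e.rational}
|w-v/F|\leq2^{-m}K'\qquad\text{at the sites of the segment where }|F|>2^{-m}\,.
\end{equation}

\step3 We show that the coefficients of $v/F$ vary slowly. Suppose that $F$ does not vanish identically on the segment. For real $t$, let $\Pi(t)$ be the orthogonal projection onto the line spanned by $(F(t),(p_\lambda(t))_{\lambda\in S})$. The real and imaginary parts of its entries are rational functions of $t$ of degree at most $2m$, bounded by $1$. Such a function is constant or takes each value at most $2m$ times, so its total variation on $\R$ is at most $4m$. Therefore the inequality
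\begin{equation}\label{e.slow}
\max_{0\leq i\leq\nu}\|\Pi(t-i)-\Pi(t)\|\leq\tau
\end{equation}
fails for at most $Cm/\tau\leq C\delta Jm$ integers $t$.

\step4 We combine the estimates. Let $t\geq\nu$ be a site of a segment that satisfies~\eqref{e.slow}, and suppose that $|F|>2^{-m}$ and $|w|\leq K$ at $t,t-1,\dots,t-\nu$. We apply Lemma~\ref{l.compact} with $f_i=F(t-i)$ and $p_{i,\lambda}=p_\lambda(t-i)\lambda^{-t}$, so that $y_i=(v/F)(t-i)$. The factors $\lambda^{-t}$ conjugate all the projections by the same unitary matrix, and $|y_i|\leq K+1$ by~\eqref{e.rational}. The lemma and~\eqref{e.rational} give
\begin{equation*}
|Rw(t)|\leq\delta+2^{\nu-m}K'\leq2\delta\,.
\end{equation*}
By~\eqref{e.few}, Step~3 and the choice of $K$, the expected fraction of the sites of $Q_N$ to which this argument does not apply is at most $C\delta$ for large $m$. This includes the event excluded in Step~1. Stationarity now gives $\PP(|Rw(0)|>2\delta)\leq C\delta$.
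\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.roots}]
The field $\phi W=(\adj\Phi)(\one)\,c$ is constant, so Lemma~\ref{l.line} applies to each coordinate of $(1-z_j)W$. Thus, for every $j$, the field $W$ is annihilated by a polynomial in $z_j$ whose roots lie on the unit circle. It follows that $W(x)=\sum_\zeta P_\zeta(x)\zeta^{-x}$, where $\zeta$ runs over a fixed finite subset of $\T^d$ and the $P_\zeta$ are random polynomials. By the Chinese remainder theorem in each variable, each term of this sum is obtained from $W$ by applying a deterministic Laurent polynomial. So $|P_\zeta|$ is stationary. A polynomial in one variable is constant or tends to infinity, and a stationary sequence almost surely does not tend to infinity. Hence $P_\zeta$ is constant on every coordinate line, and so equals a random vector $A_\zeta$.

The equation $\Phi W=c$ now reads $\sum_\zeta\Phi(\zeta)A_\zeta\zeta^{-x}=c$. Since distinct characters are linearly independent, $\Phi(\one)A_\one=c$ and $\Phi(\zeta)A_\zeta=0$ for $\zeta\neq\one$, and in particular $A_\zeta=0$ unless $\zeta\in U\cup\{\one\}$. For the last assertion, we apply this to the field $Y-L$ of Theorem~\ref{t.main}. Conversely, if $c-c_0=\Phi(\one)A$, then $L+A$ is a stationary solution.
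\end{proof}

\section{The Poisson equation and the divisible sandpile}\label{s.poisson}

Here $\Phi=-\Delta$ and $\Theta=1$. The only unit root is $\one$, and $\Phi(e^{i\vartheta})$ is comparable to $|\vartheta|^2$ on $[-\pi,\pi]^d$. For $d\geq3$, the Fourier coefficients of $1/\Phi$ form the Green's function $G$ of simple random walk, which is comparable to $(1+|k|)^{2-d}$ \cite[Theorem~4.3.1]{LL}.

\begin{proof}[Proof of Corollary~\ref{c.poisson}]
The function $1/\Phi$ is square integrable exactly when $d\geq5$. In that case, let $p\coloneqq d/(d-2)\in(1,2)$. Splitting the sums at $|k|=t^{1/(d-2)}$ shows that, for $t\geq1$,
\begin{equation*}
C^{-1}t^p\leq\sum_k\min\bigl\{1,t^2G(k)^2\bigr\}\leq Ct^p\qquad\text{and}\qquad\sum_ktG(k)\,\ind\{tG(k)>1\}\leq Ct^p\,,
\end{equation*}
and both sums are bounded for $t\leq1$. By the first estimate, \eqref{e.criterion} is equivalent to $d\geq5$ and $\E|Z(0)|^p<\infty$. Assume this. The terms $G(k)Z(x-k)$ of modulus at most $1$, once centered, have a sum that converges in mean square. By the second estimate, the remaining terms have summable absolute means. So the series~\eqref{e.L} converges in $L^1$, and
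\begin{equation}\label{e.centered}
L(x)-\E L(0)=\sum_kG(k)\bigl(Z(x-k)-\E Z(0)\bigr)\,.
\end{equation}
Taking expectations in $-\Delta L=Z+c_0$ gives $c_0=-\E Z(0)$. Since $\Phi(\one)=0$, Theorem~\ref{t.roots} shows that $-\Delta Y=Z$ has a stationary solution if and only if $c_0=0$.

If $-\Delta Y=Z$ and the gradient of $Y$ is stationary, then $(1-z_1)Y$ is a tight solution of an ARMA equation with transfer function $(1-z_1)/\Phi$. By Theorem~\ref{t.L2}, $\vartheta_1^2/|\vartheta|^4$ is integrable near the origin, which forces $d\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.sandpile}]
Stabilization is a translation-invariant event, so it has probability zero or one. Suppose that it has probability one. We use two facts from~\cite[Sections~2 and~3]{LMPU}: there is a least function $u\geq0$ with $s+\Delta u\leq1$, and it conserves density, in the sense that $\E[s(0)+\Delta u(0)]=\E s(0)$. As $\E s(0)=1$, it follows that $-\Delta u=s-1$. The function $u$ commutes with translations, so it is a stationary solution with noise $Z=s-1$.

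By Corollary~\ref{c.poisson} and Theorem~\ref{t.main}, $d\geq5$ and $u(0)=L(0)+W(0)$, where $L(0)$ and $W(0)$ are independent and~\eqref{e.centered} converges in $L^1$. Since $u(0)\geq0$, independence gives $\essinf L(0)>-\infty$. On the other hand, for finite $\Lambda$, the terms of~\eqref{e.centered} with $k\notin\Lambda$ have a sum that is centered and independent of the other terms. Hence
\begin{equation*}
\essinf L(0)-\E L(0)\leq\bigl(\essinf s(0)-1\bigr)\sum_{k\in\Lambda}G(k)\,.
\end{equation*}
Since $\essinf s(0)<1$ and $\sum_kG(k)=\infty$, the right side is arbitrarily negative, a contradiction.
\end{proof}

\end{document}
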